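\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{question}{Question}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\LS}[2]{\genfrac(){}{}{#1}{#2}}

\begin{document}

\title[Sums of Two Squares on Elliptic Curves]
{Sums of Two Squares and Elliptic Divisibility Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit an elliptic curve over $\QQ$ with infinitely many rational
points whose $y$-coordinate is a sum of two squares. This answers a
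question of Bhakta, Loughran, Rydin Myerson and Nakahara. We also give an
elliptic divisibility sequence in which the sums of two squares form an
infinite set of density zero, and we deduce that a conic bundle over an
elliptic curve can have Zariski dense rational points although $0\%$ of
its fibers are soluble. Finally, we show that the main hypothesis of the
elliptic sieve can fail for infinitely many quadratic characters.
\end{abstract}

\maketitle

\section*{Introduction}

A positive rational number is a \emph{sum of two squares} if and only if
every prime $p\equiv3\pmod4$ occurs in it to an even power. Landau showed
that the integers with this property have density zero. In a rapidly
growing sequence one expects very few of them, and the difficulty is to
prove that there are infinitely many. We consider the sequences that come
from rational points on elliptic curves.

\begin{definition}
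Let $E/\QQ$ be an elliptic curve given by a Weierstrass equation
\begin{equation}
  \label{eq:general}
  y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in\ZZ.
\end{equation}
The coordinates of a nonzero point $Q\in E(\QQ)$ have denominators
$D(Q)^2$ and $D(Q)^3$ for an integer $D(Q)\ge1$. The \emph{elliptic
divisibility sequence} of a nontorsion point $P\in E(\QQ)$ is the sequence
$D_n=D(nP)$.
\end{definition}

\begin{example}
\label{ex:intro}
For the point $P=(-7,42)$ on the curve $y^2=x^3+42x^2-7x$, the terms
$D_1,D_3,D_5,D_7$ are
\[
  1,\quad 67,\quad 19531,\quad 1549978921.
\]
The first and last of these are sums of two squares, and the other two are
not. We return to this sequence in Section~\ref{sec:denominators}.
\end{example}

Poonen~\cite[Questions 23 and 33]{AIM} and
Browning~\cite[Problem~10]{Browning} raised versions of the problem of
describing the points $Q\in E(\QQ)$ for which $y(Q)$, or its denominator,
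is a sum of two squares. More generally, one may ask which fibers of a
conic bundle over~$E$ have a rational point. Bremner and Ulas~\cite{BU}
studied the analogous problem for quartic models and various binary
quadratic forms, and found examples with infinitely many solutions. Berg
and Nakahara~\cite{BN} showed, for certain bundles over Galois generic
curves, that the set of soluble fibers contains no coset of a subgroup of
finite index.

The closest earlier work is that of Bhakta, Loughran, Rydin Myerson and
Nakahara~\cite{BLRN}. For any equation~\eqref{eq:general} and any
nontorsion rational point~$P$ on the identity component of $E(\RR)$, they
prove that $y(nP)$ is a sum of two squares for only
$O\bigl(B/(\log B)^{\omega}\bigr)$ values $|n|\le B$, with some
$\omega>0$. (See~\cite{AuYeung} for an extension to curves with complex
multiplication over number fields.) Their only lower bounds occur in cases
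where the soluble fibers have positive density. They ask
\cite[Question~1.4]{BLRN} whether there is any elliptic curve over~$\QQ$
having infinitely many rational points with $y$ a sum of two squares, and
they give a heuristic suggesting that its rank would have to be at least
two. We show that there is such a curve, and that it can have rank one.

\begin{theorem}
\label{thm:intro:y}
The rank one elliptic curve
\[
  E_5: y^2+2xy=x^3+14x^2+50x
\]
has infinitely many rational points whose $y$-coordinate is a sum of two
squares. The set of these points contains no coset of an infinite subgroup
of $E_5(\QQ)$.
\end{theorem}

A $2$-descent can make a conic bundle soluble over an entire coset, as
in~\cite[Example~1.3]{BLRN}. The second assertion of
Theorem~\ref{thm:intro:y} says that this does not happen here.

For denominators we prove more. A heuristic in~\cite[\S1.4]{BLRN} suggests
that about $\log B$ of the terms $D_1,\dots,D_B$ are sums of two squares.
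We obtain a lower bound of this order for a sequence in which such terms
have density zero.

\begin{theorem}
\label{thm:intro:D}
Let $(D_n)$ be the elliptic divisibility sequence of the point $P=(-7,42)$
on the curve
\[
  E_7: y^2=x^3+42x^2-7x.
\]
Then for $B\ge3$,
\[
  \frac{\log B}{\log 7}\le
  \#\{1\le n\le B : \text{$D_n$ is a sum of two squares}\}
  \ll B\sqrt{\frac{\log\log B}{\log B}}.
\]
\end{theorem}

\begin{corollary}
\label{cor:intro:conic}
The conic bundle
\begin{equation}
  \label{eq:conic}
  u^2+v^2=x^3+21x^2+595x-49+84y
\end{equation}
over~$E_7$ has a Zariski dense set of rational points. Its soluble fibers
have density zero in $E_7(\QQ)$, ordered by height.
\end{corollary}

We know of no earlier conic bundle over an elliptic curve for which both
assertions have been proved.

In both theorems the points that we construct have the form $\ell^kP$,
with $\ell=5$ and $\ell=7$ respectively. A prime~$p$ modulo which~$P$ has
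order $\ell^j>1$ is subject to two conditions. Since the order is odd, a
$2$-descent restricts~$p$. Since the order is divisible by~$\ell$, complex
multiplication restricts~$p$ in a different way. Neither condition forces
$p\equiv1\pmod4$, but for suitable~$P$ the two together do.

The general sieve theorem in~\cite[Theorem~1.6]{BLRN} has a hypothesis
involving the values of a Dirichlet character on~$(D_n)$. Its authors
expected the first form of this hypothesis to hold for all but finitely
many characters of a given order. In Section~\ref{sec:characters} we show
that it can fail for infinitely many quadratic characters. See
Theorem~\ref{thm:characters} for the precise statement.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on denominators and division polynomials}
\label{sec:prelim}

In this section $E$ is an elliptic curve of the form
\begin{equation}
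  \label{eq:ab}
  y^2=x^3+ax^2+bx,\qquad a,b\in\ZZ,
\end{equation}
and $P\in E(\QQ)$ is a nontorsion point.

For every prime~$p$, the points~$Q$ with $p\mid D(Q)$, together with~$O$,
form a subgroup of $E(\QQ)$. If~$p$ is a prime of good reduction, this is
the kernel of reduction modulo~$p$. If~$p$ is odd, $Q$ is nontorsion, and
$p\mid D(Q)$, then the formal group~\cite[IV.6.4, VII.2.2]{AEC} gives
\begin{equation}
  \label{eq:formal}
  \ord_p D(nQ)=\ord_p D(Q)+\ord_p(n)\qquad\text{for all $n\ge1$.}
\end{equation}

Let $W_n=\psi_n(P)$ be the values of the division polynomials at~$P$, with
$W_{-n}=-W_n$. We use the standard identities
\cite[Exercise~3.7]{AEC}
\begin{align}
  \label{eq:rec}
  W_{m+n}W_{m-n}W_r^2&=W_{m+r}W_{m-r}W_n^2-W_{n+r}W_{n-r}W_m^2,\\
  \label{eq:xdiff}
  x(nP)-x(mP)&=\frac{W_{m+n}W_{m-n}}{W_m^2W_n^2}\qquad(mn\ne0).
\end{align}
If $P$ has integer coordinates and is nonsingular modulo~$p$, then a
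theorem of Ayad~\cite[Th\'eor\`eme~A]{Ayad} says that
\begin{equation}
  \label{eq:ayad}
  \ord_p(W_n)=\ord_p(D_n)\qquad\text{for all $n\ge1$.}
\end{equation}

The recursion~\eqref{eq:rec} yields congruences for~$W_n$. To turn them
into congruences for~$D_n$ we need the sign of~$W_n$. The following case
of the formula of Silverman and Stephens is enough.

\begin{theorem}
\label{thm:sign}
Suppose that $P$ has integer coordinates and does not lie on the identity
component of $E(\RR)$. Then $W_n$ has sign $(-1)^{(n-1)/2}$ for every
odd~$n$.
\end{theorem}
\begin{proof}
See \cite[Theorem~4]{SS}.
\end{proof}

The next lemma is the restriction coming from $2$-descent. It is the
mechanism behind~\cite[Example~1.3]{BLRN}.

\begin{lemma}
\label{lem:descent}
Suppose that $x(P)\in d\,\QQ^{*2}$ with $d$ a squarefree integer. If $n$
is odd and $p$ is an odd prime dividing $D(nP)$, then $\LS{d}{p}=1$.
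\end{lemma}
\begin{proof}
The $x$-coordinate induces a homomorphism $E(\QQ)\to\QQ^*/\QQ^{*2}$,
see~\cite[X.4.9]{AEC}. So if we write $nP=(A/D^2,C/D^3)$ in lowest terms,
then $A=dt^2$ for an integer~$t$. Equation~\eqref{eq:ab} gives
$C^2\equiv A^3\pmod p$, and $p\nmid A$. Hence $A$ is a nonzero square
modulo~$p$, and so is~$d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sums of two squares and the $y$-coordinate}
\label{sec:y}

The substitution $X=x+5$, $Y=y+x$ takes the equation of~$E_5$ to
\begin{equation}
  \label{eq:25}
  Y^2=X^3-25X.
\end{equation}
It does not change denominators, and both equations are minimal, with
discriminant~$10^6$. Throughout this section we name points by their
$(X,Y)$-coordinates, so the function of interest is
\[
  y=Y-X+5.
\]
Put
\[
  G=(-4,6),\qquad T=(5,0),\qquad T'=(-5,0),\qquad T''=(0,0).
\]
The curve~\eqref{eq:25} has conductor $800$, and it is well known
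\cite{Cremona} that
\begin{equation}
  \label{eq:MW5}
  E_5(\QQ)=\ZZ G\oplus\{O,T,T',T''\}.
\end{equation}
The nonidentity component of $E_5(\RR)$ is given by $-5\le X\le0$. It
contains $G$, $T'$ and~$T''$. Every prime $p\equiv3\pmod4$ is a prime of
good reduction, and since $X^3-25X$ is an odd function,
\begin{equation}
  \label{eq:ss}
  \#E_5(\FF_p)=p+1\qquad\text{for $p\equiv3\pmod4$.}
\end{equation}

We first reduce the problem to one about denominators.

\begin{lemma}
\label{lem:criterion}
Let $Q\in E_5(\QQ)$ be a nontorsion point on the nonidentity component.
Then $y(Q)$ is a sum of two squares if and only if both $D(Q)$ and
$D(Q+T)$ are sums of two squares.
\end{lemma}
\begin{proof}
Write $Q=(X,Y)$ and $y'=y(-Q)=-Y-X+5$. Then
\begin{equation}
  \label{eq:norm}
  y+y'=2(5-X),\qquad yy'=(5-X)\bigl((X+2)^2+1\bigr).
\end{equation}
Both quantities are positive, so $y>0$. We also have
\begin{equation}
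  \label{eq:translate}
  X(Q+T)=5+\frac{50}{X-5}.
\end{equation}
Let $p\equiv3\pmod4$ be prime. We claim that
\begin{equation}
  \label{eq:ordy}
  \ord_p(y)=\ord_pD(Q+T)-3\ord_pD(Q).
\end{equation}

If $p\mid D(Q)$, then $\ord_p(y)=\ord_p(Y)=-3\ord_pD(Q)$, and
\eqref{eq:translate} shows that $p\nmid D(Q+T)$.

If $p\nmid D(Q)$ and $X\not\equiv5\pmod p$, then again $p\nmid D(Q+T)$.
The numbers $y$ and $y'$ are $p$-integral, and their product is a unit
by~\eqref{eq:norm}, because $-1$ is not a square modulo~$p$. Thus
$\ord_p(y)=0$.

If $p\nmid D(Q)$ and $X\equiv5\pmod p$, then~\eqref{eq:25} gives
$\ord_p(X-5)=2\ord_p(Y)>0$. Hence $\ord_p(y)=\ord_p(Y)$, and this equals
$\ord_pD(Q+T)$ by~\eqref{eq:translate}.

This proves~\eqref{eq:ordy}. In each case at most one term on its right
side is nonzero, and the lemma follows.
\end{proof}

We can now prove Theorem~\ref{thm:intro:y} in an explicit form.

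\begin{theorem}
\label{thm:y}
Let $\mathcal S$ be the set of nonzero points $Q\in E_5(\QQ)$ for which
$y(Q)$ is a sum of two squares, and let
\[
  R=\left(-\frac{4805}{7^4},\frac{762600}{7^6}\right).
\]
\begin{itemize}
\item[\upshape(a)] The point $R$ has infinite order, and
$5^kR\in\mathcal S$ for every $k\ge0$.
\item[\upshape(b)] The set $\mathcal S$ contains no coset of an infinite
subgroup of $E_5(\QQ)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The point $R$ is nontorsion by~\eqref{eq:MW5}. From its definition
and~\eqref{eq:translate},
\[
  X(R)=-5\left(\frac{31}{49}\right)^2,\qquad
  X(R+T)=-\left(\frac{60}{41}\right)^2,\qquad D(R)=49.
\]
Let $Q=5^kR$. It lies on the nonidentity component, so we may use
Lemma~\ref{lem:criterion}.

Since $Q+T=5^k(R+T)$, Lemma~\ref{lem:descent} with $d=-1$ shows that no
prime $p\equiv3\pmod4$ divides $D(Q+T)$.

Now let $p\equiv3\pmod4$ be a prime dividing $D(Q)$.
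Lemma~\ref{lem:descent} with $d=-5$ gives $\LS{-5}{p}=1$. Therefore
$\LS{5}{p}=-1$, that is, $p\equiv\pm2\pmod5$. By~\eqref{eq:ss}, the order
of $E_5(\FF_p)$ is then prime to~$5$. But $5^kR$ reduces to~$O$
modulo~$p$, so $R$ itself reduces to~$O$. Thus $p=7$,
and~\eqref{eq:formal} gives $\ord_7D(Q)=2$. Hence $D(Q)$ is a sum of two
squares, and $Q\in\mathcal S$.

(b) As in~\cite{BN}, we use an auxiliary prime and the formal group.
Suppose that $\mathcal S$ contains such a coset. By~\eqref{eq:MW5} it then
contains a set $Q_0+\ZZ\cdot MG$ with $Q_0$ nontorsion and $M\ge2$ even.
If $Q_0$ were on the identity component of $E_5(\RR)$, this set would be
dense in that component, where $y$ takes negative values. So $Q_0$ is on
the nonidentity component. It follows that one of the two points $Q_0$ and
$Q_0+T$, call it~$Q_1$, has the form
\[
  Q_1=nG+T\quad\text{with $n$ odd},\qquad\text{or}\qquad
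  Q_1=nG+T'\quad\text{with $n\ne0$ even}.
\]
If $j\equiv1\pmod M$, then $jQ_0\in\mathcal S$, and $jQ_1$ is either
$jQ_0$ or $jQ_0+T$. By Lemma~\ref{lem:criterion},
\begin{equation}
  \label{eq:allj}
  \text{$D(jQ_1)$ is a sum of two squares for all $j\equiv1\pmod M$.}
\end{equation}

Let $s=\ord_2(n)$. Dirichlet's theorem provides a prime $p$ with
\[
  \ord_2(p+1)=s+2,\qquad p\equiv2\pmod5,\qquad p\equiv1\pmod q
\]
for every odd prime $q\ne5$ dividing~$M$. Then $p\nmid M$, and the odd
part of $p+1$ is prime to~$M$. We claim that $Q_1$ has odd order
modulo~$p$.

Let $H$ be the $2$-Sylow subgroup of $E_5(\FF_p)$. It has order $2^{s+2}$
and contains $E_5[2]$. It does not contain $E_5[4]$, by the Weil pairing,
so
\[
  H\cong\ZZ/2\ZZ\times\ZZ/2^{s+1}\ZZ.
\]
The quadratic characters of $X$, $X-5$ and $X+5$ define an injective
homomorphism
\[
  \delta:E_5(\FF_p)/2E_5(\FF_p)\longrightarrow\{\pm1\}^3,
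\]
where a vanishing entry is replaced by the product of the other two
\cite[X.1.4]{AEC}. Put $\epsilon=\LS2p$. Since $\LS{-1}p=\LS5p=-1$, we
find that
\begin{alignat*}{2}
  \delta(G)&=(-1,-1,1),&\qquad \delta(T)&=(-1,\epsilon,-\epsilon),\\
  \delta(T')&=(1,\epsilon,\epsilon),&\qquad \delta(T'')&=(-1,1,-1).
\end{alignat*}

\medskip\noindent\textbf{Case I}: $s=0$.
Here $p\equiv3\pmod8$, so $\epsilon=-1$ and $\delta(T)=\delta(G)$. Thus
$Q_1=nG+T$ lies in $2E_5(\FF_p)$, a group of odd order.

\medskip\noindent\textbf{Case II}: $s\ge1$.
Here $p\equiv7\pmod8$, so $\epsilon=1$. Then $\delta(T')$ is trivial, and
$T'$ is the unique point of order two in the cyclic group~$2H$. Also
$\delta(G)\notin\delta(E_5[2])$, so the component of $G$ in $H$ is outside
$2H+H[2]$ and has order~$2^{s+1}$. The component of $nG$ in $H$ therefore
has order two and lies in~$2H$, so it equals~$T'$. Thus $Q_1=nG+T'$ has
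odd order.

\medskip
This proves the claim. The order $r$ of $Q_1$ modulo $p$ divides the odd
part of $p+1$, so $M$, $r$ and $p$ are pairwise coprime. For $i=0,1$ we
can choose $j_i\ge1$ with
\[
  j_i\equiv1\pmod M,\qquad r\mid j_i,\qquad \ord_p(j_i)=i.
\]
Then $\ord_pD(j_iQ_1)=\ord_pD(rQ_1)+i$ by~\eqref{eq:formal}. One of these
two numbers is odd, which contradicts~\eqref{eq:allj}.
\end{proof}

\begin{remark}
The question in~\cite{BLRN} is posed in the setting of general integral
Weierstrass equations~\eqref{eq:general}, and we have used this freedom.
On~$E_5$, two of the three zeros of~$y$ are defined over $\QQ(i)$, which
accounts for the factor $(X+2)^2+1$ in~\eqref{eq:norm}. We have no example
with $a_1=a_3=0$. We also do not know whether the set~$\mathcal S$ has
density zero.
\end{remark}

\begin{question}
Is there an equation~\eqref{eq:general} for which $y(Q)$ is a sum of two
squares for infinitely many rational points~$Q$ on the identity component
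of $E(\RR)$?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sums of two squares and denominators}
\label{sec:denominators}

We turn to the curve $E_7$ and the points $P=(-7,42)$ and $T=(0,0)$. The
discriminant of~$E_7$ is $2^{12}7^3$. The nonidentity component of
$E_7(\RR)$ is given by $-21-8\sqrt7\le x\le0$, and it contains $P$
and~$T$. We check in Appendix~\ref{app} that
\begin{equation}
  \label{eq:MW7}
  E_7(\QQ)=\ZZ P\oplus\{O,T\}.
\end{equation}

\begin{proposition}
\label{prop:mod4}
Let $n\ge1$ be odd. Then $D_n$ is prime to $14$, and
\[
  D_n\equiv\begin{cases}
    1\pmod4&\text{if $n\equiv\pm1\pmod8$,}\\
    3\pmod4&\text{if $n\equiv\pm3\pmod8$.}
  \end{cases}
\]
\end{proposition}

\begin{proof}
For odd $n\in\ZZ$ put $e(n)=(n^2-1)/4$ and $S_n=W_n/28^{e(n)}$. The values
listed in Appendix~\ref{app} are
\[
  W_3=-28^2\cdot67,\qquad W_4/W_2=-28^3\cdot124,\qquad
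  W_6/W_2=-28^8\cdot278385.
\]
Taking $n=4$ and $r=2$ in~\eqref{eq:rec}, we obtain for odd~$m$ the
recursion
\begin{equation}
  \label{eq:somos}
  S_{m+4}S_{m-4}=124^2\,S_{m+2}S_{m-2}+278385\,S_m^2,
\end{equation}
with initial values $(S_{-3},S_{-1},S_1,S_3)=(67,-1,1,-67)$.

The two coefficients in~\eqref{eq:somos} are $0$ and $1$ modulo~$4$. By
induction, every $S_n$ is a $2$-adic unit and
$S_{m+4}\equiv S_{m-4}\pmod4$. Thus
\begin{equation}
  \label{eq:Smod4}
  S_n\equiv\begin{cases}
    \phantom{-}1\pmod4&\text{if $n\equiv1,3\pmod8$,}\\
    -1\pmod4&\text{if $n\equiv5,7\pmod8$.}
  \end{cases}
\end{equation}

The coefficients are $4$ and $2$ modulo~$7$. Since
$2^8\equiv4\cdot2^2+2\pmod7$, the sequence $(-1)^{(n-1)/2}2^{e(n)}$
satisfies~\eqref{eq:somos} modulo~$7$. It agrees modulo~$7$ with the four
initial values. By induction it agrees with~$S_n$ for all odd~$n$, so
every $S_n$ is a $7$-adic unit.

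Modulo~$2$ and modulo~$7$, the point~$P$ reduces to the singular point,
which is $(1,0)$ and $(0,0)$ respectively. The point $2P$, with
$x(2P)=4/9$, does not. The points with nonsingular reduction form a
subgroup, so every odd multiple of~$P$ is singular at both primes. In
particular $D_n$ is prime to~$14$. Together with~\eqref{eq:ayad} at the
remaining primes, this shows that $D_n=|S_n|$.

Theorem~\ref{thm:sign} now gives
\begin{equation}
  \label{eq:WD}
  W_n=(-1)^{(n-1)/2}\,28^{e(n)}D_n\qquad\text{for odd $n$,}
\end{equation}
and the proposition follows from~\eqref{eq:Smod4}.
\end{proof}

The curve $E_7$ has complex multiplication, and the number of its points
over a finite field is given by a formula of Rajwade.

\begin{lemma}
\label{lem:cm}
Let $p$ be an odd prime with $\LS{-7}p=1$. Write $p=u^2+7v^2$, with the
sign of the integer~$u$ chosen so that $\LS u7=1$. Then
\[
  \#E_7(\FF_p)=p+1-2\LS{-1}{p}u.
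\]
\end{lemma}
\begin{proof}
It is shown in~\cite{Rajwade} that if $p\nmid t$, then the curve
$y^2=x^3+21tx^2+112t^2x$ has $p+1-2\LS tpu$ points over~$\FF_p$. The
quotient of~$E_7$ by $\{O,T\}$ is $y^2=x^3-84x^2+1792x$, which becomes the
curve with $t=-1$ on replacing $(x,y)$ by $(4x,8y)$. Isogenous curves
over~$\FF_p$ have the same number of points.
\end{proof}

\begin{proposition}
\label{prop:seven}
For every $k\ge0$, all prime factors of $D_{7^k}$ are congruent to $1$
modulo~$4$.
\end{proposition}
\begin{proof}
Let $p\mid D_{7^k}$. Then $p\nmid14$ by Proposition~\ref{prop:mod4}, and
$\LS{-7}p=1$ by Lemma~\ref{lem:descent}. Since $D_1=1$, the order of~$P$
modulo~$p$ is a power of~$7$ greater than~$1$. With $\eta=\LS{-1}p$ and
$u$ as in Lemma~\ref{lem:cm}, we get
\[
  0\equiv\#E_7(\FF_p)\equiv u^2+1-2\eta u=(u-\eta)^2\pmod7.
\]
So $\eta\equiv u$ is a square modulo~$7$. As $-1$ is not a square
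modulo~$7$, we conclude that $\eta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro:D}]
The lower bound is immediate from Proposition~\ref{prop:seven}. For the
upper bound we follow the sieve of~\cite{BLRN}. The idea of using
congruences for $D_\ell$ to find inert prime factors of odd multiplicity
goes back to Cornelissen and Zahidi~\cite{CZ}.

Let $\mathcal L$ be the set of primes $\ell\equiv\pm3\pmod8$. For
$\ell\in\mathcal L$, Proposition~\ref{prop:mod4} provides a prime
$p_\ell\equiv3\pmod4$ of good reduction that divides $D_\ell$ to an odd
power. The point~$P$ has order~$\ell$ modulo~$p_\ell$, so
\[
  \ell\le\#E_7(\FF_{p_\ell})\le2p_\ell+1.
\]
Suppose that $D_n$ is a sum of two squares and that $\ell\mid n$. Applying
\eqref{eq:formal} to the point~$\ell P$, we see that
$\ord_{p_\ell}(n/\ell)$ is odd. In particular $\ell p_\ell\mid n$.

We may assume that $B$ is large. Put $z=\log B$. The number of $n\le B$
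that are divisible by $\ell p_\ell$ for some $\ell\in\mathcal L$ with
$\ell>z$ is at most
\[
  \sum_{\ell>z}\frac{2B}{\ell(\ell-1)}\ll\frac Bz.
\]
Any other $n\le B$ for which $D_n$ is a sum of two squares has no prime
factor in~$\mathcal L$ larger than~$z$. By Brun's sieve
\cite[Theorem~2.2]{HR} and Mertens' theorem for progressions modulo~$8$,
the number of such~$n$ is
\[
  \ll B\prod_{\substack{\ell\in\mathcal L\\ z<\ell\le B}}
  \left(1-\frac1\ell\right)\ll B\sqrt{\frac{\log z}{\log B}}.
\]
Adding the two estimates completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro:conic}]
Consider the function $f(Q)=x(Q)-x(Q+P)$ on~$E_7$. The addition law gives
\begin{align*}
  (x+7)^2f&=(2x+35)(x+7)^2-(y-42)^2\\
          &=x^3+21x^2+595x-49+84y.
\end{align*}
So apart from finitely many $Q\in E_7(\QQ)$, the fiber of~\eqref{eq:conic}
over~$Q$ is a smooth conic, and it has a rational point if and only if
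$f(Q)$ is a sum of two squares.

Let $m\ne0,-1$. The exponent $e(2m+1)=m(m+1)$ is even, so
\eqref{eq:xdiff} and~\eqref{eq:WD} give
\[
  f(mP)=\frac{W_{2m+1}}{W_m^2W_{m+1}^2}\in(-1)^mD_{|2m+1|}\,\QQ^{*2}.
\]
Put $x_1=x(mP)$ and $x_2=x\bigl((m+1)P\bigr)$. Then
$x_1x_2\in-7\,\QQ^{*2}$. Translation by~$T$ sends $x$ to $-7/x$, so
\[
  f(mP+T)=\frac{7(x_1-x_2)}{x_1x_2}\in-f(mP)\,\QQ^{*2}.
\]
Hence exactly one of the fibers over $mP$ and $mP+T$ is soluble if
$D_{|2m+1|}$ is a sum of two squares, and neither is soluble otherwise,
with finitely many exceptions.

By~\eqref{eq:MW7}, this accounts for all but finitely many fibers, and
both points have canonical height $m^2\hat h(P)$. The soluble fibers
therefore have density zero by Theorem~\ref{thm:intro:D}. There are
infinitely many of them by Proposition~\ref{prop:seven}. A smooth conic
with a rational point has infinitely many, so the rational points of the
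surface are Zariski dense.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Numerical examples}
\label{sec:examples}

\begin{example}
In the coordinates of Theorem~\ref{thm:intro:y}, the point~$R$ of
Theorem~\ref{thm:y} has $x(R)=-16810/2401$ and
\[
  y(R)=\frac{2\cdot5\cdot41\cdot53\cdot73}{7^6}
  =\left(\frac{1143}{343}\right)^2+\left(\frac{529}{343}\right)^2.
\]
The generator $G$ has $y(G)=15$, which is not a sum of two squares. This
agrees with Lemma~\ref{lem:criterion}, since $X(G+T)=-5/9$ and so
$D(G+T)=3$.
\end{example}

\begin{example}
The recursion~\eqref{eq:somos} gives
\[
  S_5=19531,\qquad S_7=-1549978921=-29\cdot53447549,
\]
which are up to sign the terms in Example~\ref{ex:intro}. For the factor
$29=1^2+7\cdot2^2$, Lemma~\ref{lem:cm} gives $\#E_7(\FF_{29})=28$. The
prime $43=(-6)^2+7\cdot1^2$ also has $u\equiv1\pmod7$. But it is $3$
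modulo~$4$, and $\#E_7(\FF_{43})=32$ is not divisible by~$7$.
\end{example}

\begin{example}
On~$E_7$ we have $2P=(4/9,-62/27)$. The fiber of~\eqref{eq:conic} over
this point is $u^2+v^2=19531/27^2$. It has no rational point, since
$D_5=19531\equiv3\pmod4$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elliptic divisibility sequences and quadratic characters}
\label{sec:characters}

The upper bound in Theorem~\ref{thm:intro:D} rests on the fact that a
Dirichlet character takes a nontrivial value at many terms of prime index.
Condition~(1) of \cite[Theorem~1.6]{BLRN} is the general form of this
requirement. We state it in the case that $|W_n|=D_n$ for all~$n$. The
sequence $(W_n)$ is then periodic modulo every positive
integer~\cite[\S3]{BLRN}.

\begin{definition}
Let $\chi$ be a Dirichlet character of modulus~$q$, and let $\pi$ be the
period of $(W_n)$ modulo~$q$. We say that $\chi$ \emph{satisfies the sieve
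condition} if there is an $\alpha\ge1$ with $\gcd(\alpha,\pi)=1$ and
$\chi(D_\alpha)\notin\{0,1\}$.
\end{definition}

The authors of~\cite[\S1.5]{BLRN} suspect that all but finitely many
characters of a given order satisfy this condition. Their own curve from
\cite[Example~1.3]{BLRN} gives a counterexample.

\begin{theorem}
\label{thm:characters}
Let $(D_n)$ be the elliptic divisibility sequence of the point $P=(-1,2)$
on the curve $y^2=x^3-x^2-6x$.
\begin{itemize}
\item[\upshape(a)] The Jacobi symbol $\LS{D_m}{D_n}$ equals $1$ for all
coprime odd $m,n\ge1$.
\item[\upshape(b)] Infinitely many primitive quadratic characters do not
satisfy the sieve condition.
\end{itemize}
\end{theorem}

We prove (a) by a Euclidean algorithm on the indices. This method is
familiar for Lucas sequences, see for example~\cite{Granville}.

\begin{proof}
(a) The derivative of $x^3-x^2-6x$ at $x=-1$ is $-1$, so $P$ is
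nonsingular modulo every prime. Thus $|W_n|=D_n$ by~\eqref{eq:ayad}. Since
$D_1=1$, terms with coprime indices are coprime. As $D_2=4$, it follows
that $D_n$ is odd for odd~$n$. Lemma~\ref{lem:descent} with $d=-1$ then
shows that $D_n\equiv1\pmod4$.

For coprime odd integers $m,n$, put $J(m,n)=\LS{D_{|m|}}{D_{|n|}}$.
Quadratic reciprocity gives
\begin{equation}
  \label{eq:Jsym}
  J(m,n)=J(n,m)=J(-m,n).
\end{equation}
Let $n\ge1$, and let $A_n$ be the numerator of $x(nP)$. As in the proof of
Lemma~\ref{lem:descent}, it is a nonzero square modulo each prime factor
of~$D_n$. From~\eqref{eq:xdiff} we have
$A_n\equiv-W_{n+1}W_{n-1}\pmod{D_n}$. So~\eqref{eq:rec}, with $r=1$ and
with $m+n$ in place of~$m$, gives
\[
  W_{m+2n}W_m\equiv A_nW_{m+n}^2\pmod{D_n}.
\]
All the factors are prime to~$D_n$, and $\LS{-1}{D_n}=1$. Therefore
\begin{equation}
  \label{eq:Jper}
  J(m+2n,n)=J(m,n).
\end{equation}
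If $m>n>1$, there is an odd $m'\equiv m\pmod{2n}$ with $|m'|<n$, and
\eqref{eq:Jsym} and~\eqref{eq:Jper} give $J(m,n)=J(n,|m'|)$. Repeating
this step, we reach a pair whose second entry is~$1$, where $J=1$.

(b) Everest, Reynolds and Stevens~\cite[Theorem~1.1]{ERS} prove that $D_n$
is a square for only finitely many~$n$. Let $\ell$ be an odd prime such
that $D_\ell$ is not a square, let $q$ be the squarefree part of~$D_\ell$,
and let $\chi=\LS{\cdot}{q}$. Then $\chi$ is a primitive quadratic
character, and it is even because $q\equiv1\pmod4$. Different
primes~$\ell$ give coprime values of~$q$, so we obtain infinitely many
characters.

Let $m\ge1$ be odd. If $\ell\mid m$, then $\chi(D_m)=0$. If $\ell\nmid m$,
then $\chi(D_m)=J(m,\ell)=1$. So no odd $\alpha$ fulfills the sieve
condition. If $\alpha$ is even and prime to~$\pi$, then $\alpha+\pi$ is
odd. Since $\chi$ is even,
\[
  \chi(D_\alpha)=\chi(W_\alpha)=\chi(W_{\alpha+\pi})
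  =\chi(D_{\alpha+\pi})\in\{0,1\}.
\]
Thus $\chi$ does not satisfy the sieve condition.
\end{proof}

\begin{remark}
These characters are even, so they also fail the alternative conditions
(2) and~(3) of \cite[Theorem~1.6]{BLRN}. Theorem~\ref{thm:characters} does
not decide what happens if only prime moduli are allowed.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Computations on the curve $E_7$}
\label{app}

The first division polynomials of the curve~\eqref{eq:ab} are
$\psi_2=2y$ and
\begin{align*}
  \psi_3&=3x^4+4ax^3+6bx^2-b^2,\\
  \psi_4/\psi_2&=2(x^2-b)(x^4+2ax^3+6bx^2+2abx+b^2),\\
  \psi_5&=\psi_4\psi_2^3-\psi_3^3,\\
  \psi_6/\psi_2&=\psi_3\bigl(\psi_5-(\psi_4/\psi_2)^2\bigr).
\end{align*}
For $a=42$, $b=-7$ and $P=(-7,42)$ they give $W_2=28\cdot3$ and
\begin{alignat*}{2}
  W_3&=-28^2\cdot67,&\qquad W_4/W_2&=-28^3\cdot124,\\
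  W_5&=28^6\cdot19531,&\qquad W_6/W_2&=-28^8\cdot278385.
\end{alignat*}

It remains to verify~\eqref{eq:MW7}. We have
$E_7(\FF_3)\cong(\ZZ/2\ZZ)^2$ and $\#E_7(\FF_5)=6$, so the torsion
subgroup of $E_7(\QQ)$ is $\{O,T\}$. In particular $P$ is nontorsion.

Let $I$ and $I'$ be the images in $\QQ^*/\QQ^{*2}$ of the $x$-coordinate
homomorphisms of~$E_7$ and of the isogenous curve $y^2=x^3-21x^2+112x$.
Descent via $2$-isogeny~\cite[X.4.9]{AEC} shows that the rank $\rho$
satisfies $2^{\rho+2}=\#I\cdot\#I'$. The second curve has no real points
with $x<0$, so $I'\subset\{1,2,7,14\}$. Also $I\subset\{\pm1,\pm7\}$. If
$-1$ were in~$I$, the equation
\[
  w^2=-u^4+42u^2v^2+7v^4
\]
would have an integer solution with $\gcd(u,v)=1$. Reducing modulo~$7$
gives $7\mid u$, and then the right side is divisible by~$7$ exactly once,
which is impossible. Hence $\#I\le2$ and $\rho=1$.

Choose a generator $P_0$ of $E_7(\QQ)$ modulo torsion. After adding $T$ if
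necessary, we may assume that it lies on the nonidentity component.
Comparing components, we find that either $P=kP_0+T$ with $k$ even, or
$P=kP_0$ with $k$ odd. In the first case $P+T$ would reduce to~$O$
modulo~$3$, whereas $x(P+T)=1$. In the second case $P_0$ has integer
coordinates, because $P$ does, and $x(P_0)\in-7\,\QQ^{*2}$. Since
$x(P_0)>-43$, it is $-7$ or $-28$. The value $-28$ gives $y^2=11172$,
which is not a square. So $P_0=\pm P$, which proves~\eqref{eq:MW7}.

\end{document}
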